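# Bounded greatest common divisors at $S$-unit points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ailon and Rudnick conjectured that, for multiplicatively independent $a,b$, the sequence $\gcd(a^m-1,b^m-1)$ takes its least value infinitely often. The estimates given by the Subspace Theorem, or by Vojta's conjecture, do not even produce a bounded subsequence. We study the same question for a Zariski-dense subgroup of rank $r$ in $\mathbf G_m^n$. We prove that the g.c.d. has bounded geometric mean and a limiting distribution whenever $r,n\ge2$ and $(r,n)\ne(2,2)$. We also treat arbitrary subvarieties of codimension at least two. Under a rank condition, we determine the height of a rational function at $S$-unit points up to an error which is bounded on average. For cyclic groups we obtain only a power saving, and the original conjecture remains open.

AMS Classification: 11J25, 11G50, 11N36.

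Key words: Greatest common divisors, Ailon–Rudnick conjecture, Zero estimates, Linear tori.

## §1 Introduction

For multiplicatively independent integers $a,b\ge2$, Bugeaud, Corvaja and Zannier [2] showed that $\log\gcd(a^m-1,b^m-1)=o(m)$. Corvaja and Zannier [3] extended this to coprime polynomials evaluated on a finitely generated subgroup of $\mathbf G_m^2$, and read the result as a lower bound for heights. Levin [8] treated $\mathbf G_m^n$. These theorems bound the logarithm of the g.c.d. at $x$ by $\epsilon h(x)$, outside a proper subvariety. Silverman [12] recognized such bounds as cases of Vojta's conjecture, of which proofs have now been announced (see the introduction of [9]).

At most points the g.c.d. should be far smaller. Ailon and Rudnick [1] conjectured that $a^m-1$ and $b^m-1$ are coprime infinitely often if $a-1$ and $b-1$ are coprime. They made a similar conjecture for powers of a matrix, and [12] contains a version for algebraic groups. A bound $\epsilon h(x)$ does not help here, because it allows each point to have a new common prime factor.

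This paper has two aims:

(i) *to prove that the g.c.d. is bounded on a set of positive density when the cyclic group is replaced by a group of higher rank*, and

(ii) *to replace, on average, the error $\epsilon h(x)$ of* [3] *and* [8] *by a constant, or by a smaller power of $h(x)$ when the rank is low.*

The model for (i) is Ekedahl's geometric sieve [4]. Its proof varies one coordinate while keeping the others fixed, which a general subgroup of a torus does not permit. We use instead the zero estimates of transcendence theory [11], Laurent's interpolation determinants [7], and divisibility of determinants as in Heath-Brown [6]. We also use the fact that $s$ subvarieties of codimension $c$ and bounded degree lie on a hypersurface of degree about $s^{1/c}$. Counts of this kind were applied to g.c.d.'s by Garcia-Fritz and Pasten [5]. Neither the Subspace Theorem nor Vojta's conjecture is used.

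We now fix the notation for the statements. Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. Let $\Gamma\subset(\mathcal O_S^\times)^n$ be a subgroup of rank $r$ which is Zariski dense in $\mathbf G_m^n$. Let $f_1,\dots,f_m\in\mathcal O_S[X_1,\dots,X_n]$, and let $Z$ be their set of common zeros in $\mathbf G_m^n(\overline{\mathbf Q})$. For $x\in(\mathcal O_S^\times)^n$, the g.c.d. of their values is the ideal
$$D(x)=(f_1(x),\dots,f_m(x))\subset\mathcal O_S .$$
Its norm $\mathbf ND(x)$ is defined for $x\notin Z$.

Put $h(x)=\sum h(x_i)$ and $\Gamma(T)=\{x\in\Gamma:h(x)\le T\}$. Densities are taken along the sets $\Gamma(T)$. We write $\operatorname{Av}_T$ for the sum over $\Gamma(T)$ divided by $\#\Gamma(T)$, omitting the points where the summand is undefined.

We say that $D$ *has a limiting distribution* if the following three conditions hold:

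- for each nonzero ideal $\mathfrak a$, the set $\{x\in\Gamma:D(x)=\mathfrak a\}$ has a density $\delta(\mathfrak a)$;
- $\sum_{\mathfrak a}\delta(\mathfrak a)=1$;
- $\delta(\mathfrak a)$ has the value predicted by congruences, namely the limit as $j\to\infty$ of the density of the periodic set $\{x:D(x)+j!\,\mathcal O_S=\mathfrak a\}$.

**Theorem 1.** *Suppose that $Z$ is finite and $rn>r+n$. Then*
$$\operatorname{Av}_T\log\mathbf ND(x)=O(1),\tag{1.1}$$
*and $D$ has a limiting distribution.*

For $n=2$ this applies to any two coprime polynomials and any Zariski-dense group of rank at least three.

For $f_i=X_i-1$, choose $\mathfrak a$ with $\delta(\mathfrak a)>0$. On the finite-index subgroup defined by $x\equiv1\pmod{\mathfrak a}$, the ideal $\mathfrak a$ is the least possible g.c.d., and it is attained with positive density. This is the conclusion of Ailon and Rudnick for that subgroup. In higher rank one must allow passage to a subgroup, since three primes may cut out three subgroups of index two which cover $\Gamma$.

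For an integer matrix $A$, let $\gcd(A)$ be the g.c.d. of its entries.

**Corollary 1.** *Let $A_1,\dots,A_r$ be commuting nonsingular integer matrices which are multiplicatively independent and diagonalizable over $\mathbf C$. Let $n$ be the dimension of the Zariski closure of the group they generate, and suppose $rn>r+n$. For every $\epsilon>0$ there is an $M$ such that, for all $T$,*
$$\gcd(A_1^{m_1}\cdots A_r^{m_r}-I)\le M$$
*for all but $\epsilon T^r$ integer vectors $(m_1,\dots,m_r)\in[1,T]^r$.*

The simplest examples are
$$\gcd(2^l3^m-1,\ 5^l7^m-1,\ 11^l13^m-1),\qquad \gcd(2^k3^l5^m-1,\ 7^k11^l13^m-1).$$

The remaining statements involve the exponent
$$\mu=\mu(\Gamma)=\min_H\frac{\operatorname{rank}(\Gamma/\Gamma\cap H)}{\operatorname{codim}H},$$
familiar from Waldschmidt [13]. Here $H$ runs over the proper subtori of $\mathbf G_m^n$, including $\{1\}$. Zariski density gives $\mu\ge1/n$. For a group in general position $\mu=r/n$, and for $\Gamma=(\mathcal O_S^\times)^n$ one has $\mu=\#S-1$. For $T\ge2$ put
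$$E_\alpha(T)=\begin{cases}1&\text{if }\alpha>1,\\ \log T&\text{if }\alpha=1,\\ T^{1-\alpha}&\text{if }\alpha<1.\end{cases}$$

**Theorem 2.** *Let $n\ge2$, let $p,q\in K[X_1,\dots,X_n]$ be nonzero and coprime, and let $\chi_1,\dots,\chi_\ell$ be the monomials occurring in $p$ or $q$. Omitting the zeros of $pq$, we have*
$$\operatorname{Av}_T\left|h\!\left(\frac{p(x)}{q(x)}\right)-h(\chi_1(x):\dots:\chi_\ell(x))\right|\ll E_\mu(T).\tag{1.2}$$

Thus for $\mu>1$ the loss $\epsilon h(x)$ in the Main Theorem of [3] becomes a constant on average. Behind both theorems is the following estimate.

**Main Theorem.** *Suppose that $Z$ has codimension at least $c$, where $2\le c\le n$. Then*
$$\operatorname{Av}_T\log\mathbf ND(x)\ll E_{\mu(c-1)}(T).\tag{1.3}$$
*If $\mu(c-1)>1$, then $D$ has a limiting distribution, and*
$$\lim_{T\to\infty}\operatorname{Av}_T\log\mathbf ND(x)=\sum_{\mathfrak p\notin S}\sum_{e\ge1}\rho(\mathfrak p^e)\log\mathbf N\mathfrak p<\infty,\tag{1.4}$$
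*where $\rho(\mathfrak q)$ is the density of the $x\in\Gamma$ with $\mathfrak q\mid D(x)$.*

The method also controls the reduction $\Gamma_{\mathfrak p}$ of $\Gamma$ modulo $\mathfrak p$.

**Corollary 2.** *For $Y\ge1$,*
$$\sum_{\mathfrak p\notin S,\ \#\Gamma_{\mathfrak p}\le Y}\log\mathbf N\mathfrak p\ll Y^{(1+1/\mu)/n}.$$

For a group in general position the exponent is $1/n+1/r$. The classical argument (see Matthews [10]) gives $1+1/r$.

In the plane, our bounds for the mean of $\log\mathbf ND$ are $T^{1/2}$ in rank one, $\log T$ in rank two, and a constant from rank three on. So we do **not** prove the conjecture of [1], which concerns rank one, nor boundedness for $r=n=2$. The condition $rn>r+n$ is that of the six exponentials theorem, and it arises from a similar count of parameters.

The proofs separate prime powers according to how often they divide $D(x)$.

If a prime power divides $D(x)$ often, then modulo this prime power a few translates of $Z$ contain half the points of an interpolation determinant. The determinant is therefore highly divisible, and its size limits the number of such prime powers (Proposition 1).

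The harder case is that of prime powers which occur rarely, perhaps at a single point. Take $k$ of the order of $T^\mu$, and choose about $k^c$ translates of $Z$ at random. They lie on a hypersurface of degree $O(k)$ which misses some point of height $O(T)$. At this point its equation has a nonzero value of height $O(kT)$, divisible by $k^c$ of our g.c.d.'s. Their rare parts hardly overlap, so their mean logarithm is $O(kT/k^c)$ (Proposition 2).

## §2 Proofs

The letter $\mathfrak q$ denotes a power $\mathfrak p^e$, $e\ge1$, of a nonzero prime of $\mathcal O_S$, and $\Lambda(\mathfrak q)=\log\mathbf N\mathfrak p$. The *weight* of a set of prime powers is the sum of $\Lambda$ over the set. The prime powers dividing a nonzero ideal $\mathfrak a$ have weight $\log\mathbf N\mathfrak a$. For $x\in Z$, every $\mathfrak q$ divides $D(x)=0$. Implied constants depend only on $K,S,\Gamma$, a basis to be chosen, and the given polynomials.

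The height extends to a norm on $\Gamma\otimes\mathbf R$. Hence $\#\Gamma(T)\asymp T^r$, and a coset of a subgroup of index $i$ has density $1/i$.

Choose a torsion-free subgroup $U$ of finite index in $\mathcal O_S^\times$. Upper bounds for averages of nonnegative functions, and for upper densities, may be proved separately on each coset $\gamma(\Gamma\cap U^n)$. Replacing $f_i(X)$ by $f_i(\gamma X)$ reduces that coset to the subgroup, which has the same $r$ and $\mu$. *When proving such bounds we therefore assume $\Gamma\subset U^n$.*

We then fix a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma$ and put, for integers $T\ge0$,
$$B(T)=\{\gamma_1^{m_1}\cdots\gamma_r^{m_r}:|m_i|\le T\}.$$
Since $\Gamma(T)\subset B(O(T))$, it suffices to prove the bounds on these boxes.

In Lemmas 1–3 and Propositions 1–3 we allow $n\ge1$ and $1\le c\le n$. We assume only that $\mu>0$ and $\operatorname{codim}Z\ge c$.

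Our main tool is the following case of a theorem of Philippon.

**Zero Estimate.** *Let $\Sigma\subset\mathbf G_m^n(\mathbf C)$ be a finite set containing $1$. Suppose that a nonzero polynomial of degree at most $k\ge1$ in each variable vanishes at all products of $n$ elements of $\Sigma$. Then there is a proper subtorus $H$, possibly trivial, such that $\Sigma$ meets at most $n!\,k^{\operatorname{codim}H}$ cosets of $H$.*

See [11, Théorème 2.1].

For $k\ge1$, let $w$ run over $\{0,\dots,k\}^n$, and put $L=(k+1)^n$.

**Lemma 1.** *There is a constant $C_1$ such that, if $R\ge C_1k^{1/\mu}$, no nonzero polynomial $\sum c_wX^w$ vanishes on $B(R)$. Consequently $B(R)$ contains a set $\Sigma$ of $L$ points with $\det(x^w)_{x\in\Sigma,w}\ne0$.*

*Proof.* Take $C_1=2n(n!)^{1/\mu}$. Given a proper subtorus $H$, at least $\mu\operatorname{codim}H$ of the $\gamma_i$ are independent modulo $H$. So the number of cosets of $H$ met by $B(\lfloor R/n\rfloor)$ is at least
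$$(R/n)^{\mu\operatorname{codim}H}>n!\,k^{\operatorname{codim}H}.$$
The Zero Estimate, applied to this box, gives the first assertion. The matrix $(x^w)_{x\in B(R),w}$ then has rank $L$, which gives the second. ∎

**Lemma 2.** *For each $k\ge1$ there are a positive integer $\Delta_k$, polynomials $e_1,\dots,e_J\in\mathbf Z[X]$, and algebraic integers $a_{w,j}\in K$ with the following properties. We have $1\le J\ll k^{n-c}$. The number $\Delta_k$ and all conjugates of the $a_{w,j}$ have absolute value at most $e^{O(k)}$. For all $x,y\in(\mathcal O_S^\times)^n$ and all $w$,*
$$\Delta_k\,x^w\equiv\sum_{j=1}^J a_{w,j}\,y^{-w}e_j(xy)\pmod{D(xy)}.\tag{2.1}$$

*Proof.* Let $I$ be the ideal generated by the $f_i$ in $\mathcal O_S[X^{\pm1}]$, and put $d=n-c$. The ideal $I'=IK[X^{\pm1}]\cap K[X]$ defines the closure of $Z$ in affine space, which has dimension at most $d$.

By Noether normalization there are linear forms $Y_1,\dots,Y_d$ with integer coefficients such that $K[X]/I'$ is integral over the image of $K[Y]$. So there are polynomials $g_i\in K[U_1,\dots,U_d][V]$, monic of positive degree in $V$, with $g_i(Y,X_i)\in I'$. Choose a positive integer $\Delta$ such that each $\Delta g_i$ has algebraic integer coefficients and $\Delta g_i(Y,X_i)\in I$.

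For $t\le k$, the division of $\Delta^kV^t$ by $\Delta g_i$ takes at most $k$ steps and introduces no denominators. Each step raises the degree in $U_1,\dots,U_d$ by $O(1)$ and multiplies the size of the coefficients by $O(1)$.

Substitute $(Y,X_i)$ in these divisions, with $t=w_i$, and multiply over $i$. We obtain
$$\Delta^{nk}X^w\equiv\sum_j a_{w,j}e_j\pmod I,$$
where the $e_j$ are the products $Y^\alpha X^\beta$ with $|\alpha|\ll k$ and $|\beta|\ll1$. There are $O(k^d)$ of these, and the coefficients have the required size. Put $\Delta_k=\Delta^{nk}$, evaluate at $xy$, and divide by the unit $y^w$. ∎

**Lemma 3.** *Let $E\subset B(T)$ have at least $\sigma\#B(T)$ elements, where $0<\sigma\le1$.*

(a) *If $x\in B(T)$ and $y$ is uniformly distributed in $B(2T)$, then $xy\in E$ with probability at least $2^{-r}\sigma$.*

(b) *Let $\Sigma\subset B(T)$ and $s=\lceil2^r/\sigma\rceil$. There are $y_1,\dots,y_s\in\Gamma$ such that $\bigcup y_i^{-1}E$ contains at least half of $\Sigma$.*

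*Proof.* For (a), note that $x^{-1}E\subset B(2T)$ and $\#B(2T)\le2^r\#B(T)$. For (b), choose the $y_i$ independently as in (a). Each point of $\Sigma$ is missed with probability at most $1/e<1/2$. ∎

The next lemma concerns the original group $\Gamma$.

**Lemma 4.** *Let $\Gamma^{(\lambda)}$ be the set of $x\in\Gamma$ such that $D(x)$ is divisible by some $\mathfrak q$ with $\log\mathbf N\mathfrak q>\lambda$. If the upper density of $\Gamma^{(\lambda)}$ tends to $0$ as $\lambda\to\infty$, then $D$ has a limiting distribution.*

*Proof.* The function $D_j(x)=D(x)+j!\,\mathcal O_S$ is constant on the cosets of a subgroup of finite index. So $\{D_j=\mathfrak a\}$ has a density $\delta_j(\mathfrak a)$.

Choose $\lambda$ so that $\Gamma^{(\lambda)}$ has upper density at most $\epsilon$. Outside this set $D$ takes finitely many values, all nonzero, and $D=D_j$ for all large $j$. Hence the upper and lower densities of $\{D=\mathfrak a\}$ are within $\epsilon$ of $\delta_j(\mathfrak a)$ for all large $j$. Since $\epsilon$ is arbitrary, $\delta(\mathfrak a)$ exists and equals $\lim_j\delta_j(\mathfrak a)$. The finitely many values just mentioned have total density at least $1-\epsilon$, so $\sum\delta(\mathfrak a)=1$. ∎

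We begin with the prime powers that occur often. Put
$$\theta=\frac{1+1/\mu}{c}.$$

**Proposition 1.** *There is a constant $C_2$ with the following property. Let $C_2T^{-c\mu}\le\sigma\le1$. Consider the prime powers $\mathfrak q$ for which there is a point $z_{\mathfrak q}\in(\mathcal O_S^\times)^n$ such that $\mathfrak q\mid D(xz_{\mathfrak q})$ for at least $\sigma\#B(T)$ points $x\in B(T)$. They form a finite set of weight $O(\sigma^{-\theta})$, and each of them satisfies $\log\mathbf N\mathfrak q\ll\sigma^{-\theta}$.*

*Proof.* Let $\mathfrak m$ be the least common multiple of finitely many such prime powers. It suffices to show that $\log\mathbf N\mathfrak m\ll\sigma^{-\theta}$.

Put $s=\lceil2^r/\sigma\rceil$ and $k=\lceil C\sigma^{-1/c}\rceil$. Since $J\ll k^{n-c}$, we can fix $C$ so large that $sJ\le L/4$. Put $R=\lceil C_1k^{1/\mu}\rceil$. Then $R\le T$ if $C_2$ is large enough. Take $\Sigma\subset B(R)$ from Lemma 1, and consider the matrix
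$$\mathcal M=(\Delta_kx^w)_{x\in\Sigma,\,w}.$$
Its determinant is a nonzero $S$-integer. At each place of $S$ its entries have absolute value at most $e^{O(kR)}$. Therefore
$$\log\mathbf N(\det\mathcal M)\ll L(kR+\log L)\ll LkR.\tag{2.2}$$

Let $\mathfrak q$ be one of the chosen prime powers. By Lemma 3(b) there are $S$-unit points $y_1,\dots,y_s$, into which we absorb $z_{\mathfrak q}$, such that at least half of the $x\in\Sigma$ satisfy $\mathfrak q\mid D(xy_i)$ for some $i$. By (2.1), each of the corresponding rows is congruent modulo $\mathfrak q$ to an $\mathcal O_S$-linear combination of the $sJ$ vectors $(a_{w,j}y_i^{-w})_w$.

Hence $\mathcal M=\mathcal M_0+\mathcal M_1$, where $\mathcal M_1$ has entries in $\mathfrak q$ and
$$\operatorname{rank}\mathcal M_0\le L/2+sJ\le3L/4.$$
Expand the determinant multilinearly in the rows. Every nonzero term takes at least $L/4$ rows from $\mathcal M_1$, so $\mathfrak q^{\lceil L/4\rceil}$ divides $\det\mathcal M$.

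The matrix $\mathcal M$ does not depend on $\mathfrak q$. Hence $\mathfrak m^{\lceil L/4\rceil}$ divides its determinant, and (2.2) gives $\log\mathbf N\mathfrak m\ll kR\ll\sigma^{-\theta}$. ∎

Next we treat the prime powers that occur rarely. For a given $T$ put
$$E_{\mathfrak q}=\{x\in B(T)\setminus Z:\mathfrak q\mid D(x)\},\qquad \sigma_{\mathfrak q}=\frac{\#E_{\mathfrak q}}{\#B(T)},\qquad\sigma_0=C_2T^{-c\mu}.$$
Call $\mathfrak q$ *rare* if $\sigma_{\mathfrak q}<\sigma_0$.

**Proposition 2.** *We have*
$$W:=\sum_{\mathfrak q\ \mathrm{rare}}\Lambda(\mathfrak q)\sigma_{\mathfrak q}\ll T^{1-\mu(c-1)}.$$

*Proof.* For $x\in B(T)\setminus Z$ some $f_i(x)$ is nonzero. So $\log\mathbf ND(x)\le M$, where $M$ is a positive constant multiple of $T$. In particular $W\le M$, and we may assume that $T$ is large. Put
$$k=\lfloor(T/C_1)^\mu\rfloor,\qquad s=\left\lfloor\frac{L}{2[K:\mathbf Q]J}\right\rfloor\gg k^c.$$
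We have to show that $W\ll k^{1-c}T$.

Given $y_1,\dots,y_s\in B(2T)$ and $x\in B(T)$, let $\Phi_i(x)$ be the weight of the set of rare $\mathfrak q$ for which $E_{\mathfrak q}$ contains one of $xy_1,\dots,xy_i$. Then $\Phi_0(x)=0$ and
$$0\le\Phi_i(x)-\Phi_{i-1}(x)\le M.$$

*First step. There is a number $\Phi^*\ll kT$ such that, for every choice of $y_1,\dots,y_s$, some $x\in B(T)$ has $\Phi_s(x)\le\Phi^*$.*

Consider the equations
$$\sum_w c_w\,a_{w,j}\,y_i^{-w}=0\qquad(1\le i\le s,\ 1\le j\le J)\tag{2.3}$$
in $L$ rational integers $c_w$. After clearing denominators and using an integral basis of $K$, they become at most $L/2$ equations with integer coefficients of size $e^{O(kT)}$. Siegel's lemma gives a nonzero solution with $|c_w|\le e^{O(kT)}$.

By Lemma 1, the polynomial $F=\sum c_wX^w$ is nonzero at some $x\in B(T)$. By (2.1) and (2.3), $\Delta_kF(x)$ belongs to $D(xy_i)$ for every $i$. So every prime power counted by $\Phi_s(x)$ divides $\Delta_kF(x)$, and
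$$\Phi_s(x)\le\log\mathbf N(\Delta_kF(x))\ll kT.$$

*Second step. We choose the $y_i$ at random.*

If $W\le2\sigma_0\Phi^*$, then $W\ll k^{1-c}T$ and we are done. Assume the contrary, and take the $y_i$ independently and uniformly in $B(2T)$.

Fix $x\in B(T)$, and condition on $y_1,\dots,y_{i-1}$. The prime powers already counted by $\Phi_{i-1}(x)$ contribute at most $\sigma_0\Phi_{i-1}(x)$ to $W$. So if $\Phi_{i-1}(x)\le\Phi^*$, Lemma 3(a) shows that the conditional expectation of $\Phi_i(x)-\Phi_{i-1}(x)$ is at least
$$2^{-r}(W-\sigma_0\Phi^*)\ge2^{-r-1}W.$$

Let $\Psi_i=\exp(-\Phi_i(x)/M)$ if $\Phi_i(x)\le\Phi^*$, and $\Psi_i=0$ otherwise. Since $e^{-t}\le1-t/2$ on $[0,1]$, we obtain
$$\mathbf E\,\Psi_i\le\left(1-\frac{2^{-r-2}W}{M}\right)\mathbf E\,\Psi_{i-1}.$$
It follows that
$$\operatorname{Prob}\{\Phi_s(x)\le\Phi^*\}\le e^{\Phi^*/M}\,\mathbf E\,\Psi_s\le\exp\left(\frac{\Phi^*-2^{-r-2}sW}{M}\right).$$

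By the first step, the sum of these probabilities over $x\in B(T)$ is at least $1$. Hence
$$sW\ll\Phi^*+M\log\#B(T)\ll kT.$$
Since $s\gg k^c$, this proves the proposition. ∎

**Proposition 3.** *Put $\alpha=\mu(c-1)$, and let $T\ge2$. The proportion of points of $B(T)$ lying in $Z$ is less than $\sigma_0$, and*
$$\sum_{\mathfrak q}\Lambda(\mathfrak q)\sigma_{\mathfrak q}\ll E_\alpha(T).\tag{2.4}$$
*If $\alpha>1$, then $\theta<1$, and for $\lambda\ge1$*
$$\sum_{\log\mathbf N\mathfrak q>\lambda}\Lambda(\mathfrak q)\sigma_{\mathfrak q}\ll\lambda^{1-1/\theta}+T^{1-\alpha}.\tag{2.5}$$

*Proof.* If the first assertion failed, every prime power would satisfy the condition of Proposition 1 with $\sigma=\sigma_0$. This is impossible.

By Proposition 2, the rare prime powers contribute $O(T^{1-\alpha})$ to both sums. By Proposition 1, those with $t\le\sigma_{\mathfrak q}<2t$ contribute $O(t^{1-\theta})$ whenever $\sigma_0\le t\le1$. We have
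$$1-\theta=\frac{\alpha-1}{c\mu},\qquad\sigma_0^{1-\theta}\asymp T^{1-\alpha}.$$
Summing over $t=2^j\sigma_0\le1$ gives (2.4).

If $\mathfrak q$ is not rare and $\log\mathbf N\mathfrak q>\lambda$, Proposition 1 gives $\sigma_{\mathfrak q}\ll\lambda^{-1/\theta}$. Restricting the summation to $t\ll\lambda^{-1/\theta}$ gives (2.5). ∎

For Theorem 2 we also need an estimate at the places of $S$. We normalize the absolute values so that $h(a)=\sum_v\log\max\{1,|a|_v\}$.

**Proposition 4.** *Let $p=\sum_{i=1}^\ell b_i\chi_i$, with distinct monomials $\chi_i$ and $b_i\in K^\times$. For a place $v$, put*
$$\lambda_{p,v}(x)=\max\left\{0,\ \log\frac{\max_i|\chi_i(x)|_v}{|p(x)|_v}\right\}.$$
*Omitting the zeros of $p$, we have $\operatorname{Av}_T\lambda_{p,v}\ll E_\mu(T)$.*

*Proof.* We first show that a nonzero linear combination $g$ of the $\chi_i$ vanishes on a proportion $\sigma\ll R^{-\mu}$ of $B(R)$, uniformly in its coefficients.

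Let $d\ge1$ bound the partial degrees of the $\chi_i$, and put $k=\lfloor(R/C_1)^\mu\rfloor$. We may assume $k\ge d$ and $\sigma>0$. Take $\Sigma\subset B(R)$ from Lemma 1. By Lemma 3(b), half of $\Sigma$ is covered by $\lceil2^r/\sigma\rceil$ hypersurfaces $g(Xy_i)=0$.

The multiples of $g(Xy_i)$ with partial degrees at most $k$ form a space of dimension at least $(k+1-d)^n$. The points of $\Sigma$ impose independent conditions, so each of these hypersurfaces contains at most
$$L-(k+1-d)^n\ll k^{n-1}$$
of them. Thus $L\ll k^{n-1}/\sigma$, and $\sigma\ll R^{-\mu}$.

Now set $\lambda_{p,v}=\infty$ at the zeros of $p$. We claim that, for a large constant $C_3$, all $R\ge1$ and all $y\in\Gamma$, the points $x\in B(R)$ with $\lambda_{p,v}(xy)\ge C_3R$ are zeros of one such $g$.

Otherwise there are $\ell$ of them, say $x_1,\dots,x_\ell$, for which the matrix $(\chi_i(x_j))$ is invertible. The entries of its inverse have height $O(R)$. Solving the equations $p(x_jy)=\sum_i\chi_i(x_j)\,b_i\chi_i(y)$, we get
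$$\max_i|\chi_i(y)|_v\le e^{O(R)}\max_j|p(x_jy)|_v\le e^{O(R)-C_3R}\max_i|\chi_i(y)|_v.$$
This is impossible for large $C_3$, which proves the claim.

For $R\le T$, each point of $B(T)$ has $\#B(R)$ representations $xy$ with $x\in B(R)$ and $y\in B(2T)$. So the proportion of $B(T)$ on which $\lambda_{p,v}\ge C_3R$ is $O(R^{-\mu})$. Away from the zeros of $p$, Liouville's inequality gives $\lambda_{p,v}\ll T$. The average is therefore
$$\ll\sum_{R\le T}R^{-\mu}+T^{1-\mu}\ll E_\mu(T).\qquad∎$$

*Proof of Theorem 1.* It suffices to prove (1.1) and the hypothesis of Lemma 4. Both are upper bounds, so we may work with $\Gamma\subset U^n$ and with boxes. Among the subtori attaining the minimum which defines $\mu$, let $H$ have the least dimension.

*First Case: $H=\{1\}$.* Then $\mu=r/n$. With $c=n$ we have $\mu(c-1)>1$, because $rn>r+n$. The average of $\log\mathbf ND$ on $B(T)$ is the left side of (2.4), which gives (1.1). The first assertion of Proposition 3, together with (2.5), gives the hypothesis of Lemma 4.

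*Second Case: $H\ne\{1\}$.* After a monomial change of coordinates we may write
$$\mathbf G_m^n=\mathbf G_m^{n_1}\times\mathbf G_m^{n_2},\qquad H=\{1\}\times\mathbf G_m^{n_2}.$$
Let $\Gamma_1$ be the projection of $\Gamma$ to the first factor, $r_1$ its rank, and $\Gamma_2=\Gamma\cap H$. Let $\mu_i$ be the exponent of $\Gamma_i$ in $\mathbf G_m^{n_i}$.

We have $\mu_1=\mu=r_1/n_1$. For a subtorus $H'\subsetneq H$, the choice of $H$ gives
$$r_1+\operatorname{rank}(\Gamma_2/\Gamma_2\cap H')>\mu\,(n_1+\dim H/H'),$$
so $\mu_2>\mu_1$.

Put $\theta_i=(1+1/\mu_i)/n_i$. Since $\mu_i\ge1/n_i$,
$$\frac1{\theta_i}\ge\frac{n_i}{n_i+1}\ge\frac12,$$
and $1/\theta_i=1/2$ only if $n_i=\mu_i=1$. As $\mu_1\ne\mu_2$, the number $\vartheta$ defined by $1/\vartheta=1/\theta_1+1/\theta_2$ satisfies $\vartheta<1$.

The group $\Gamma_1\subset U^{n_1}$ is free. We choose a basis of $\Gamma$ consisting of a basis of $\Gamma_2$ and lifts of a basis of $\Gamma_1$. The points of $B(T)$ are then
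$$x=(u,\ z(u)v),\qquad u\in B_1(T),\ v\in B_2(T),$$
where $B_i(T)$ is the box in $\Gamma_i$ and $z(u)$ is an $S$-unit point.

Since $Z$ is finite, the ideal generated by the $f_j$ in $\mathcal O_S[X^{\pm1}]$ contains nonzero polynomials $g_i(X_i)$ for $1\le i\le n$. The first $n_1$ of them define a g.c.d. $D_1$ on the first factor, with finite zero set $Z_1$. The others define a g.c.d. $D_2$ on the second factor, also with finite zero set. The ideal $D(x)$ divides both $D_1(u)$ and $D_2(z(u)v)$.

The points with $u\in Z_1$ form a proportion $O(1/T)$ of $B(T)$ and include all points of $Z$. They contribute $O(1)$ to (1.1) and nothing to upper densities. We discard them, and define three proportions:

- $\tau_{\mathfrak q}$, the proportion of $x\in B(T)$ with $u\notin Z_1$ and $\mathfrak q\mid D(x)$;
- $\tau_{\mathfrak q,1}$, the proportion of $u\in B_1(T)$ with $u\notin Z_1$ and $\mathfrak q\mid D_1(u)$;
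- $\tau_{\mathfrak q,2}$, the maximum over $u\in B_1(T)$ of the proportion of $v\in B_2(T)$ with $\mathfrak q\mid D_2(z(u)v)$.

Then $\tau_{\mathfrak q}\le\tau_{\mathfrak q,1}\tau_{\mathfrak q,2}$.

Let $\mathcal Q$ be the set of $\mathfrak q$ with $\tau_{\mathfrak q,1}>0$. Apply Propositions 1 and 2 to $\Gamma_1$, with $c=n_1$. The members of $\mathcal Q$ which are not rare have weight $\ll T^{r_1\theta_1}=T^{1+\mu}$. The rare ones satisfy $\tau_{\mathfrak q,1}\ge1/\#B_1(T)$, so their weight is $\ll T^{r_1}T^{1-\mu(n_1-1)}=T^{1+\mu}$. Thus $\mathcal Q$ has weight $O(T^{1+\mu})$.

It follows that, for $i=1,2$ and all $0<t\le1$,
$$\operatorname{weight}\{\mathfrak q\in\mathcal Q:\tau_{\mathfrak q,i}\ge t\}\ll t^{-\theta_i}.\tag{2.6}$$
Indeed, for $t\ge C_2T^{-n_i\mu_i}$ this is Proposition 1 for $\Gamma_i$. For smaller $t$ we have $t^{-\theta_i}\gg T^{1+\mu_i}\ge T^{1+\mu}$, and the bound for the whole of $\mathcal Q$ suffices.

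If $\tau_{\mathfrak q}\ge t$, then $\mathfrak q\in\mathcal Q$, and $\tau_{\mathfrak q,i}\ge t^{\vartheta/\theta_i}$ for at least one $i$. So (2.6) gives
$$\operatorname{weight}\{\mathfrak q:\tau_{\mathfrak q}\ge t\}\ll t^{-\vartheta}\qquad(0<t\le1).$$
This set contains the prime power divisors of its members, so each member has $\log\mathbf N\mathfrak q\ll t^{-\vartheta}$. Dyadic summation now yields, uniformly in $T$,
$$\sum_{\mathfrak q}\Lambda(\mathfrak q)\tau_{\mathfrak q}\ll1,\qquad\sum_{\log\mathbf N\mathfrak q>\lambda}\Lambda(\mathfrak q)\tau_{\mathfrak q}\ll\lambda^{1-1/\vartheta}.$$
These two bounds give (1.1) and the hypothesis of Lemma 4. ∎

*Proof of Corollary 1.* Diagonalize the $A_i$ simultaneously over a number field $K$. Let $S$ consist of the archimedean places and those dividing $\prod\det A_i$. The eigenvalues are $S$-units.

A suitable choice of $n$ diagonal entries maps the Zariski closure of our group onto $\mathbf G_m^n$ with finite kernel. So it maps the group itself isomorphically onto a Zariski-dense group $\Gamma$ of rank $r$.

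Let $A=\prod A_i^{m_i}$ with all $m_i\ge1$, let $x\ne1$ be its image, and put $g=\gcd(A-I)$. Since $\det A\equiv1\pmod g$, the integer $g$ is prime to the finite places of $S$. There is a positive integer $b$, depending only on the diagonalizing matrix, such that $g$ divides every $b(x_j-1)$. Taking $f_j=b(X_j-1)$, we get $g\le\mathbf ND(x)$.

By (1.1), the sum of $\log g$ over $[1,T]^r$ is $O(T^r)$. The corollary follows by Markov's inequality. ∎

*Proof of Main Theorem.* The average of $\log\mathbf ND$ on $B(T)$ is the left side of (2.4), and this gives (1.3).

Suppose that $\mu(c-1)>1$. By Proposition 3 the set $Z\cap\Gamma$ has density zero. By (2.5), the prime powers with $\log\mathbf N\mathfrak q>\lambda$ contribute $O(\lambda^{1-1/\theta})+o(1)$ to $\operatorname{Av}_T\log\mathbf ND$ as $T\to\infty$. In particular Lemma 4 applies.

Each of the finitely many remaining prime powers contributes $\Lambda(\mathfrak q)\rho(\mathfrak q)+o(1)$, because divisibility by $\mathfrak q$ is a periodic condition. Letting $T\to\infty$ and then $\lambda\to\infty$ gives (1.4). ∎

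*Proof of Theorem 2.* After multiplying $p$ and $q$ by a common integer, we may assume that they have integral coefficients. Take $f_1=p$, $f_2=q$ and $c=2$. When $p(x)q(x)\ne0$,
$$h(\chi_1(x):\dots:\chi_\ell(x))-h\!\left(\frac{p(x)}{q(x)}\right)=\frac{\log\mathbf ND(x)}{[K:\mathbf Q]}+\sum_{v\in S}\log\frac{\max_i|\chi_i(x)|_v}{\max\{|p(x)|_v,|q(x)|_v\}}.$$
The first term on the right is nonnegative, and its average is $O(E_\mu(T))$ by (1.3). Each term of the sum is bounded below by a constant, and above by $\lambda_{p,v}(x)+\lambda_{q,v}(x)$. Proposition 4 now gives (1.2). ∎

*Proof of Corollary 2.* Passing to $\Gamma\cap U^n$ can only decrease $\#\Gamma_{\mathfrak p}$. Take $f_i=X_i-1$ and $c=n$. Consider finitely many primes with $\#\Gamma_{\mathfrak p}\le Y$. For large $T$, each of them divides $D(x)$ on a proportion at least $1/(2Y)$ of $B(T)$. Proposition 1 bounds their weight by $O(Y^{(1+1/\mu)/n})$. ∎
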